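\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Smoothness and Nonsmoothness of the Schr\"odinger Kernel\\
on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fundamental solution $E(t,x,y)$ of a Schr\"odinger equation with smooth
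time-independent coefficients on a closed manifold, and ask whether it must be singular
at every point, as it is on the circle. We show that it need not be. For any
$0<t_1<t_2<\infty$ there are a magnetic potential on $S^2$ and metrics arbitrarily close
to the round one for which $E$ is $C^\infty$ on $(t_1,t_2)\times U\times U$, with $U$ open.
On no closed manifold can such a time interval reach $0$ or $\infty$. We also show that $E$
is nowhere locally integrable if the geodesic flow is ergodic, or if it is integrable and
the magnetic potential vanishes. The example is obtained from a normal form by Fourier
integral operators and a weighted Egorov-type estimate for the slow drift of closed geodesics.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d$. We study the equation
\begin{align*}
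&i\pa_t\psi(t,x)=H\psi(t,x),\quad t\in\R,\ x\in M,\\
&H=(\mathrm{d}+iA)^*(\mathrm{d}+iA)+V,
\end{align*}
where the metric $g$, the real 1-form $A$ and the real function $V$ are $C^\infty$.
The fundamental solution $E(t,x,y)$ is the distribution kernel of $e^{-itH}$.

A unitary operator on $L^2(M)$ cannot have a smooth kernel, so $E$ has singularities at
every time. Our question is where they lie. Singularities travel along geodesics at infinite
speed, and on a closed manifold they cannot escape. One therefore expects that $E$ is nowhere
smooth:
\begin{equation}\label{eq:Q}
\operatorname{sing\,supp}E=\R\times M\times M.
\end{equation}
Our main result is that \eqref{eq:Q} can fail.

\begin{thm}\label{thm:main}
Let $0<t_1<t_2<\infty$. There exist a real analytic 1-form $A$ on $S^2$, a neighborhood $U$
of the north pole, and a smooth family $g_\e$ $(0\le\e\le\e_0)$ of $C^\infty$ metrics of
revolution with $g_0$ round, such that for $g=g_\e$, $0<\e\le\e_0$, and for every $V$,
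\[
E\in C^\infty\bigl((t_1,t_2)\times U\times U\bigr).
\]
\end{thm}

\begin{rem}
The magnetic potential can be traded for a motion of the surface. After a gauge
transformation, the vector field $Y$ dual to $A$ is divergence free. Take $V=-|A|^2$, so that
$H=-\triangle_g-2iY$. Then $\psi(t)\circ\exp(2tY)$ solves
$i\pa_t\psi=-\triangle_{g(t)}\psi$ with $g(t)=\exp(2tY)^*g$. Hence the fundamental solution of
this equation, which contains no potentials, is also smooth on an open set.
\end{rem}

Neither $t_1=0$ nor $t_2=\infty$ is possible, on any closed manifold.

\begin{thm}\label{thm:time}
Let $M,g,A,V$ be arbitrary, let $U_1,U_2\subset M$ be nonempty open sets, and let $J$ be a
nonempty open interval. If $E\in L^1_{loc}(J\times U_1\times U_2)$, then $J$ is bounded and
$0\notin\overline J$.
\end{thm}

We turn to conditions on the classical motion which do imply \eqref{eq:Q}.
We equip $S^*M$ with the normalized Liouville measure, and write $\T=\R/2\pi\Z$.

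\begin{defn}\label{def:int}
The geodesic flow is called {\it integrable}\/ if a dense subset of $S^*M$ is covered by
invariant open sets diffeomorphic to $\T^k\times O$, on each of which the flow has the form
$(x,I)\mapsto(x+t\omega(I),I)$.
\end{defn}

This includes all Liouville integrable flows, in particular those of surfaces of revolution,
and the flows of Zoll manifolds.

\begin{thm}\label{thm:pos}
Suppose that one of the following holds.
\begin{enumerate}
\item Almost every geodesic is dense in $M$. This is the case if the geodesic flow is
ergodic, for example if the curvature is negative.
\item The geodesic flow is integrable and $A=0$.
\end{enumerate}
Then $E$ is not integrable on any nonempty open subset of $\R\times M\times M$.
\end{thm}

\begin{rem}
By (ii), the smooth region in Theorem~\ref{thm:main} disappears when $A$ is switched off.
We do not decide whether \eqref{eq:Q} holds for every time-independent metric when $A=0$,
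and we construct no counterexample with $d\ge3$.
\end{rem}

The mechanism behind Theorem~\ref{thm:main} is as follows. The geodesics of $g_\e$ with angular
momentum at most $1/2$ in modulus are closed, and they form a cylinder $Z$. At frequency $1/h$
the magnetic potential makes these geodesics drift in $Z$ with a speed of order one. The
remaining geodesics act as a wall at $\pa Z$, along which the motion is almost instantaneous.
The geodesics through the pole form a circle $Z_0\subset Z$. Where a drift line grazes the
wall there can be a hyperbolic fixed point whose expansion rate is a large power of $\log(1/h)$.
Such a point cuts the drifting circle, and leaves only $O(h^\infty)$ of the wave at the cut.
We arrange that the resulting pieces stay away from $Z_0$ for $t_1\le t\le t_2$.

Section~2 proves the corresponding estimate for a one-dimensional operator. Section~3
constructs the metrics and a normal form for $H$, and Section~4 combines these to prove
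Theorem~\ref{thm:main}. Theorems~\ref{thm:time} and~\ref{thm:pos} are proved in Section~5, which
can be read independently. The drift Hamiltonian is constructed in Appendix~A.

\medskip

On noncompact manifolds, $E$ is smooth for $t\ne0$ under nontrapping conditions; see Craig,
Kappeler and Strauss \cite{CKS} and Doi \cite{Do}. Taira \cite{Ta} extended this to mild trapping.
For confined particles, Yajima \cite{Y} proved that $E$ is nowhere $C^1$ for superquadratic
potentials on $\R$, and nowhere locally integrable for the Dirichlet problem on an interval.
Kapitanski and Rodnianski \cite{KR} determined the fine regularity of $E$ on the circle. They
also stated the conjecture that $E$ is nowhere smooth for the potentials $|x|^\rho$, $\rho>2$,
in higher dimensions, and described boundary value problems as the limiting case. For radial
potentials see Kato, Nakahashi and Tadano \cite{KNT}. Statement \eqref{eq:Q} is the
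counterpart of that conjecture for closed manifolds.

On a general closed manifold, the only earlier result we know is that $E$ is singular somewhere
at each time \cite[Remark~3.3]{Ta}. The singularities have been located on spheres by Taylor
\cite{Tay}, on certain symmetric spaces by Kakehi \cite{Ka}, and on Zoll manifolds by Nishiyama
\cite{Ni}. Nishiyama's paper is the closest to ours. It proves \eqref{eq:Q} for Zoll Laplacians,
and shows that a first order perturbation moves the wave front set by the Hamilton flow of its
average. That is the drift used here; see also Maci\`a and Rivi\`ere \cite{MR}. The results of
\cite{Tay,Ka,Ni} rest on the arithmetic structure of the spectrum, while
Theorems~\ref{thm:time} and~\ref{thm:pos} use no such structure.

Several of our tools are known. Spheres of revolution are treated by Abel's integral equation
and action variables, as in Besse \cite[Chapter~4]{Be} and Colin de Verdi\`ere \cite{CdV}. The
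averaging method is Weinstein's \cite{We}. The technique of dividing out an explicit evolution
and treating the remainder by an Egorov-type argument is used for nontrapping metrics in
\cite{Na,IN}. Logarithmic escape functions at hyperbolic trapped sets appear in Christianson
\cite{Ch} and Wunsch and Zworski \cite{WZ}; we need a version in which the fixed point and its
expansion rate depend on $h$. Section~5 uses spectral measures of observables (cf.\ Zelditch
\cite{Ze}) and the flow invariance of time-averaged semiclassical limits (cf.\ Maci\`a \cite{Ma}).

\medskip

We fix some notation. The Hamilton vector field of $a(x,\xi)$ is
$H_a=\pa_\xi a\cdot\pa_x-\pa_xa\cdot\pa_\xi$. We write $f\asymp g$ if $cg\le f\le Cg$ with
constants $c,C>0$, and $o(1)$ refers to $h\to0$. We put
\[
\ell=\log(1/h).
\]
The class $\cS$ consists of the $h$-dependent functions $b(\theta,I)$ on $\T\times\R$ with
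$|\pa^\alpha b|\le C_\alpha\ell^{C_\alpha}$ for all $\alpha$. By $\Op_h(b)$ we mean the Weyl
quantization $b^w(\theta,hD_\theta)$ acting on periodic functions. Norm bounds and lower bounds
on $L^2(\R)$ carry over to $L^2(\T)$, as one sees by testing on $\chi(\epsilon\theta)v(\theta)$
with $v$ periodic and $\epsilon\to0$. We write $\Op(b)$ for the Weyl quantization on $\T^2$
with $h=1$. For the standard calculus we refer to \cite{Ho,Zw}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A propagation estimate on the cylinder}

This section treats the one-dimensional operator to which $H$ will be reduced. We begin with
its limiting classical motion. For $z=(\theta,I)\in\T\times\R$ we set
\[
Z=\T\times[-\tfrac12,\tfrac12],\quad Z_0=\T\times\{0\},\quad
u=|I|-\tfrac12,\quad S=(\sgn I)\,\pa_\theta .
\]
Let $a_0\in C_0^\infty(\T\times\R)$ be real, and suppose that
\begin{equation}\label{eq:morse}
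\mathrm{d}a_0\ne0\text{ on }Z,\quad\text{and}\quad a_0|_{\pa Z}\text{ is a Morse function.}
\end{equation}
For $\lambda\in\R$ let
\[
\Gamma_\lambda=\{z\in Z\mid a_0(z)=\lambda\}\cup\{z\in\pa Z\mid a_0(z)\le\lambda\}.
\]
This is a finite graph. Its edges are {\it level arcs}, oriented by $H_{a_0}$, and {\it boundary
arcs}, oriented by $S$. The {\it duration}\/ of a path in $\Gamma_\lambda$ is the
$H_{a_0}$-time spent on its level arcs. We call the points of $\pa Z\cap\{a_0=\lambda\}$
{\it junctions}. They are of four kinds.
\begin{itemize}
\item[(a)] $Sa_0\ne0$. Then $H_{a_0}$ and $S$ are linearly independent. Since $H_{a_0}u=-Sa_0$,
one arc ends and another begins at the point.
\item[(b)] $Sa_0=0$, $\pa_ua_0>0$. Then $H_{a_0}$ is a positive multiple of $S$, and
$\Gamma_\lambda$ is locally a single smooth arc.
\item[(c)] $Sa_0=0$, $\pa_ua_0<0$, $S^2a_0>0$. The point is isolated in $\Gamma_\lambda$.
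\item[(d)] $Sa_0=0$, $\pa_ua_0<0$, $S^2a_0<0$. A level arc touches a boundary arc, with
the opposite orientation. We call such a point a {\it saddle}.
\end{itemize}
Let $\Gamma^0_\lambda$ be the union of the components of $\Gamma_\lambda$ which meet $Z_0$.

\begin{defn}\label{def:adm}
Let $0<t_1<t_2$. We call $a_0$ {\it admissible}\/ if \eqref{eq:morse} holds and, for each
$\lambda\in a_0(Z_0)$, the set $\Gamma_\lambda\cap Z_0$ has at most two points and there are
finitely many disjoint compact arcs
$\gamma_j\subset\Gamma^0_\lambda\setminus(Z_0\cup\pa Z)$ such that:
\begin{enumerate}
\item each $\gamma_j$ has duration greater than $t_2$;
\item each component of $\Gamma^0_\lambda\setminus\bigcup_j\gamma_j$ is a tree;
\item if two points of $Z_0$ lie in the same tree, they are joined in it by an oriented path of
duration less than $t_1$.
\end{enumerate}
\end{defn}

Now we define the operator. Let
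\[
w(I)=\exp(-u^{-1/50})\quad(u>0),\qquad w(I)=0\quad(u\le0).
\]
Put $K=1+\sup|a_0|$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ for $s\le6K$
and $\Theta$ constant for $s\ge7K$. For $\e>0$ and real $a\in C_0^\infty(\T\times\R)$ we set
\[
W(I)=\e h^{-1}w(I),\qquad p=\Theta(W)+a .
\]

\begin{thm}\label{thm:prop}
Let $a_0$ be admissible. There is $\delta\in(0,\frac14)$ with the following property. Let
$\|a-a_0\|_{C^2}\le\delta$, $\e>0$, and $P=\Op_h(p+he)$ with real $e\in\cS$. Then, uniformly in $t$,
\begin{align}
\bigl\|\one_{\{|hD|\le\delta\}}\,e^{-itP/h}\,\one_{\{|hD|\le\delta\}}\bigr\|
&=O(h^\infty),\quad t_1\le t\le t_2,\label{eq:leave}\\
\bigl\|\one_{\{W(hD)\ge4K\}}\,e^{-itP/h}\,\one_{\{|hD|\le\delta\}}\bigr\|
&=O(h^\infty),\quad 0\le t\le t_2.\label{eq:confine}
\end{align}
\end{thm}

We first record the size of the wall. Put $\Lambda=\ell^{51}/50$. As $u\downarrow0$,
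\[
\pa_u^kW=(1+o(1))\bigl(\tfrac1{50}u^{-51/50}\bigr)^kW,
\]
and $u^{-51k/50}w$ is increasing for small $u$. Where $W\asymp1$ we have $u^{-1/50}=\ell+O(1)$.
Hence $\pa_u^kW=O(\Lambda^k)$ on $\{W\le7K\}$, so that $p\in\cS$. On the same set,
$\pa_uW\asymp1$ implies $u^{-1/50}=\ell+O(\log\ell)$. Thus, on $\{W\le7K\}$,
\begin{equation}\label{eq:wall}
W\asymp1\ \Rightarrow\ \pa_uW\asymp\Lambda,\qquad
\pa_uW\asymp1\ \Rightarrow\ \pa_u^kW\asymp\Lambda^{k-1}\quad(k\ge0).
\end{equation}
The constants here do not depend on $\e$, which only affects how small $h$ must be.
We shall use the coordinates
\[
X=h^{-1/2}(\Lambda^{-1/4}\theta,\ \Lambda^{1/4}I),
\]
in which $\Op_h$ becomes the Weyl quantization with Planck constant one.

Let $z_0=(\theta_0,\pm\frac12)$ be a saddle. Near $z_0$ we use the canonical coordinates
$(v,u)$, $v=\pm(\theta-\theta_0)$, and we write
\[
\xi=\pa_up,\qquad \eta=-\pa_vp=H_au,\qquad \zeta=\Lambda^{1/2}\eta,\qquad \eta_0=H_{a_0}u.
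\]
Fix $\gamma>0$ with $\pa_ua_0(z_0)<-3\gamma$ and $\pa_v^2a_0(z_0)<-\gamma$. Let $\psi$ be smooth,
odd and nondecreasing, linear with positive slope on $[-\gamma,\gamma]$, and equal to $1$ on
$[2\gamma,\infty)$. For $\kappa>0$ we set
\begin{equation}\label{eq:F}
F=\psi(\xi)\bigl(\kappa\eta+\Lambda^{-1/4}\psi(\zeta)\bigr).
\end{equation}

\begin{lem}\label{lem:saddle}
There are a neighborhood $\cN$ of $z_0$ and $\kappa,\delta,C_0>0$, depending only on $a_0$,
such that $-\kappa H_{a_0}\eta_0(z_0)>1$ and the following holds. If
$\|a-a_0\|_{C^2}\le\delta$ and $h$ is small, there are a real $G\in C_0^\infty(\cN)$ and a disc
$D=\{|X-X_*|\le\ell^2\}\subset\supp G$ such that:
\begin{enumerate}
\item On $\cN\cap\{W\le3K\}$,
\[
H_p(F+G)\ge\begin{cases}2-o(1)&\text{outside }D,\\
c\,\ell\,|X-X_*|^2-o(1)&\text{in }D.\end{cases}
\]
\item On $\supp G$ we have $H_pF=O(\Lambda^{1/4})$ and
\[
|z-z_0|+|p(z)-a_0(z_0)|\le C_0\|a-a_0\|_{C^2}+o(1).
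\]
\item $\pa_X^\alpha G=O(\Lambda^{-1/2}\ell^{6-2|\alpha|})$ and
$\pa_X^\alpha H_pG=O(\ell^{6-2|\alpha|})$ for all $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We take for $\cN$ a small rectangle and we take $\delta$ small, so that $a_u\le-3\gamma$,
$a_{vv}\le-\gamma$, and $|\eta|$ is small on $\cN$. We work in $\cN\cap\{W\le3K\}$, where
\[
H_p=\xi\pa_v+\eta\pa_u,\qquad H_p\xi=a_{uv}\xi+p_{uu}\eta,\qquad
H_p\eta=-a_{vv}\xi-a_{uv}\eta .
\]
On the subset $\Sigma=\{|\xi|\le2\gamma\}$ we have $\pa_uW\asymp1$. Hence
$p_{uu}\asymp\Lambda$ and $W\asymp\Lambda^{-1}$ there, by \eqref{eq:wall}.

{\bf Step 1: } We estimate $H_pF$. We have
\[
H_p(\psi(\xi)\eta)=\psi'(\xi)p_{uu}\eta^2-a_{vv}\xi\psi(\xi)
+a_{uv}\eta\bigl(\xi\psi'(\xi)-\psi(\xi)\bigr).
\]
The first two terms are nonnegative. The third vanishes for $|\xi|\le\gamma$. For
$|\xi|\ge\gamma$ it is at most half of the second in modulus, because $|\eta|$ is small. So the
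sum is at least $c\min(1,\xi^2+\zeta^2)$, with $c$ depending only on $a_0$. We choose $\kappa$ so
that $\kappa H_p(\psi(\xi)\eta)\ge2$ outside the set $Q=\{|\xi|\le\gamma,\ |\zeta|\le\gamma\}$.
For $a=a_0$ and $z=z_0$ this gives $-\kappa H_{a_0}\eta_0\ge2$. Next,
\[
H_p(\psi(\xi)\psi(\zeta))=\Lambda^{-1/2}p_{uu}\psi'(\xi)\,\zeta\psi(\zeta)
-\Lambda^{1/2}a_{vv}\psi'(\zeta)\,\xi\psi(\xi)+O(1),
\]
and both main terms are nonnegative. Therefore
\begin{equation}\label{eq:HF}
H_pF\ge2-o(1)\ \text{ outside }Q,\qquad
H_pF\ge c\Lambda^{1/4}(\xi^2+\zeta^2)-o(1)\ \text{ in }Q.
\end{equation}
The same formulas give $H_pF=O(\Lambda^{1/4})$ in $Q$.

{\bf Step 2: } We locate the fixed point. For fixed $v$, the function $\xi$ is at most
$-3\gamma$ where $W=0$, is large where $W=3K$, and satisfies $\pa_u\xi\asymp\Lambda$ on $\Sigma$.
Hence $\Sigma$ is a strip around a curve $u=u(v)=o(1)$ on which $\xi=0$, and
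$u'(v)=O(\Lambda^{-1})$. Along this curve $\mathrm{d}\eta/\mathrm{d}v\ge\gamma/2$. So $\eta$ has
exactly one zero $(v_*,u_*)$ on it, and $|v_*|\le C\|a-a_0\|_{C^2}+o(1)$. Let $X_*$ be this point,
and put
\[
x=\Lambda^{1/2}(v-v_*),\qquad y=\Lambda(u-u_*).
\]
Then $H_p=\Lambda^{1/2}(\xi\pa_x+\zeta\pa_y)$. On $\Sigma$ we have $|\xi|\asymp\Lambda|u-u(v)|$ and
$\eta=\eta(v,u(v))+O(|u-u(v)|)$, whence $\xi^2+\zeta^2\asymp x^2+y^2$. By \eqref{eq:wall}, all
derivatives of $\xi$ and $\zeta$ in $(x,y)$ are bounded in a fixed neighborhood of $x=y=0$.
Taylor's formula gives
\begin{equation}\label{eq:lin}
|\xi-\alpha_1y|+|\zeta-\alpha_2x|\le C(\Lambda^{-1/2}\rho^{1/2}+\rho),\qquad
\rho=\alpha_2x^2+\alpha_1y^2 ,
\end{equation}
where $\alpha_1=p_{uu}/\Lambda\asymp1$ and $\alpha_2=-a_{vv}\asymp1$ are evaluated at $(v_*,u_*)$.

{\bf Step 3: } Let $\chi\in C_0^\infty((-2,2))$ equal $1$ on $[0,1]$, let
$\nu=\ell^4\Lambda^{3/2}h$, and set
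\[
G=\ell^6\Lambda^{-1/2}\,G_0,\qquad G_0=xy\,(\nu+\rho)^{-1+1/\ell}\chi(\ell^4\rho).
\]
On the support, $e^{-1}\le(\nu+\rho)^{1/\ell}\le1$. The derivatives of order $k$ in $(x,y)$ of
$G_0$ and of $(\xi\pa_x+\zeta\pa_y)G_0$ are $O((\nu+\rho)^{-k/2})$. Since
$(x,y)=\pm\ell^{-2}\nu^{1/2}(X-X_*)$, this proves (iii). Assertion (ii) follows from Steps 1 and 2.

Let $Y=\alpha_1y\pa_x+\alpha_2x\pa_y$. Then $Y(xy)=\rho$ and
$xy\,Y\rho=4\alpha_1\alpha_2x^2y^2\le\rho^2$. For $\rho\le\ell^{-4}$ we obtain
\[
YG_0\ge\rho(\nu+\rho)^{-1+1/\ell}\Bigl(1-\Bigl(1-\frac1\ell\Bigr)\frac\rho{\nu+\rho}\Bigr)
\ge\frac{\rho}{e\,\ell\,(\nu+\rho)}.
\]
By \eqref{eq:lin}, replacing $Y$ by $\xi\pa_x+\zeta\pa_y$ costs only $O(\ell^{-2}\rho/(\nu+\rho))$.
Hence
\[
H_pG\ge c\,\ell^5\frac{\rho}{\nu+\rho}\ge c'\ell\min(|X-X_*|^2,\ell^4)
\quad\text{for }\rho\le\ell^{-4}.
\]
In the rest of $Q$ we have $H_pG=O(\ell^6)$, while \eqref{eq:HF} gives
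$H_pF\ge c\Lambda^{1/4}\ell^{-4}\ge\ell^8$. Outside $Q$ we have $G=0$. Together with \eqref{eq:HF},
this proves (i).
\end{proof}

From these local functions we build a weight which decreases along the flow.

\begin{lem}\label{lem:weight}
Let $a_0$ be admissible. There is $\delta\in(0,\frac14)$ such that, if
$\|a-a_0\|_{C^2}\le\delta$ and $h$ is small, there is a bounded real function $\varphi(t,z)$,
with $\varphi,\pa_t\varphi\in\cS$ uniformly for $0\le t\le t_2$, which has the following properties.
Write $\dot\varphi=(\pa_t+H_p)\varphi$ and $G=\sum G_j$, where $G_j$ and the disjoint discs
$D_j=\{|X-X_j|\le\ell^2\}$ are given by Lemma~\ref{lem:saddle} at some of the saddles.
\begin{enumerate}
\item If $|I|\le2\delta$, then $\varphi(0,z)\le0$, and $\varphi(t,z)\ge\delta$ for $t\ge t_1$.
If $W\ge3K$, then $\varphi=1$.
\item The function $b=H_pG-\dot\varphi$ is nonnegative outside $\bigcup D_j$, and
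\[
b\ge c\,\ell\,|X-X_j|^2-1-o(1)\quad\text{in }D_j.
\]
\item $\dot\varphi=O(\Lambda^{1/4})$ on $\supp G$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1: } Fix $\lambda\in a_0(Z_0)$. On the trees of Definition~\ref{def:adm} we choose a
continuous function $f$, smooth along each arc up to its ends, with
\begin{equation}\label{eq:f}
H_{a_0}f>1\ \text{ on level arcs},\qquad Sf>0\ \text{ on boundary arcs}.
\end{equation}
Near a junction of type (a) or (b) we take for $f$ an affine function which satisfies both
inequalities. Near a saddle junction $z_0$ we take $f=f(z_0)-\kappa\eta_0$ on the level arc and
$f=f(z_0)+\kappa\eta_0$ on the boundary arc. This agrees with \eqref{eq:f}, by
Lemma~\ref{lem:saddle} and $S\eta_0=-S^2a_0>0$. If these forms are imposed only on small enough
neighborhoods, the increment of $f$ along an arc can be any number greater than its duration.
On a tree there is no compatibility condition. By Definition~\ref{def:adm}(iii) we can therefore
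also achieve $|f|<t_1/2$ on $Z_0$. We set $\phi=t-t_1/2-f$.

Parametrize $\gamma_j$ by the flow time $s\in[0,T_j]$, where $T_j>t_2$. Continue $f$ smoothly
from $s=0$ with $f'>1$, in such a way that $f-c_j$ joins smoothly at $s=T_j$ to the function
already chosen there, for some constant $c_j$. On $\gamma_j$ we set
\[
\phi=t-t_1/2-f(s)+c_j\vartheta(s-t),
\]
where $\vartheta$ is smooth, vanishes near $(-\infty,0]$, and equals $1$ near $[T_j-t_2,\infty)$.
Now $\phi$ is defined on $[0,t_2]\times\Gamma^0_\lambda$, and
\begin{equation}\label{eq:phi}
(\pa_t+H_{a_0})\phi<0\ \text{ on level arcs},\qquad S\phi<0\ \text{ on boundary arcs}.
\end{equation}
On $Z_0\cap\Gamma_\lambda$ we have $\phi<0$ for $t=0$, and $\phi>0$ for $t\ge t_1$.

{\bf Step 2: } For each saddle junction $z_0$ of $\Gamma_\lambda^0$, choose a cutoff $\chi$ with
small support which equals $1$ near $z_0$. Replace $\phi$ by $\phi-\chi\kappa\eta_0$ on the level
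arc and by $\phi+\chi\kappa\eta_0$ on the boundary arc. The result equals $t+\text{const}$
near $z_0$. We extend it to a smooth compactly supported function $\tilde\phi$ on
$[0,t_2]\times\T\times\R$. We do so in such a way that $\tilde\phi=t+\text{const}$ near these
saddles, the affine form is kept near the other junctions, and $\tilde\phi=0$ near
$\Gamma_\lambda\setminus\Gamma^0_\lambda$. With $F$ from \eqref{eq:F}, we put
\[
\varphi_\lambda=\tilde\phi-\sum_{z_0}\chi F .
\]

We claim that there is $\delta_\lambda>0$, depending only on $a_0$ and $\lambda$, such that
$\varphi_\lambda$ satisfies (ii) on $\{|p-\lambda|\le\delta_\lambda\}$ whenever
$\|a-a_0\|_{C^2}\le\delta_\lambda$ and $h$ is small. Here $G$ is the sum over the saddles just
considered. For small $\delta_\lambda$ and $h$, the set $\{|p-\lambda|\le\delta_\lambda\}$ lies in
any given neighborhood of $\Gamma_\lambda$, and on it
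\begin{equation}\label{eq:Hp}
H_p=H_a+(\pa_uW)S,\qquad \pa_uW\ge0 .
\end{equation}
By compactness it is enough to argue near one point $z_1\in\Gamma_\lambda$.

If $z_1\notin\Gamma_\lambda^0$, then $\varphi_\lambda=G=0$ near $z_1$. If $z_1$ is one of the saddle
junctions, then $\varphi_\lambda=t+\text{const}-F$ near $z_1$, and Lemma~\ref{lem:saddle}(i)
applies. For any other $z_1$ we have $G=0$ near $z_1$, by Lemma~\ref{lem:saddle}(ii). Moreover, on
the set in question, $\varphi_\lambda$ and its first derivatives differ by
$O(\delta_\lambda)+o(1)$ from those of a fixed smooth extension of $\phi$. To see this when
$z_1\in\supp\chi$, note that $\eta_0(z_1)\ne0$, so $\psi(\zeta)$ is constant. Also
$\psi(\xi)=-1$ if $z_1$ is on the level arc, and $\psi(\xi)=1$ by \eqref{eq:wall} if $z_1$ is on the
boundary arc. There are now three cases.
\begin{itemize}
\item If $z_1\notin\pa Z$, then $\pa_uW=0$, and we use the first inequality of \eqref{eq:phi}.
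\item If $z_1\in\pa Z$ and $a_0(z_1)<\lambda$, then $W\asymp1$. So $\pa_uW\to\infty$, and we use the
second inequality.
\item If $z_1$ is a junction of type (a) or (b), both inequalities hold near $z_1$.
\end{itemize}
In each case \eqref{eq:Hp} gives $(\pa_t+H_p)\varphi_\lambda<0$. This proves the claim.

{\bf Step 3: } We decrease $\delta_\lambda\le1$ so that the interval
$[\lambda-\delta_\lambda,\lambda+\delta_\lambda]$ contains no value of $a_0$ at a saddle, except
possibly $\lambda$. We also require that, for $|I|\le\delta_\lambda$ and
$|p-\lambda|\le\delta_\lambda$, we have $\varphi_\lambda\le0$ at $t=0$ and
$\varphi_\lambda\ge\delta_\lambda$ for $t\ge t_1$. The interiors of finitely many of these
intervals, with centers $\lambda_k$, cover $a_0(Z_0)$. Let $\chi_k\ge0$ be a subordinate partition
of unity near $a_0(Z_0)$. A saddle value in $a_0(Z_0)$ must be one of the $\lambda_k$, and then
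$\chi_k=1$ near it. Let $\chi_\infty$ be smooth, equal to $0$ on $(-\infty,K]$ and to $1$ on
$[2K,\infty)$. We set
\[
\varphi=\sum_k\chi_k(p)\varphi_{\lambda_k}+\chi_\infty(p).
\]
Since $H_p$ annihilates functions of $p$, properties (i)--(iii) hold for small $\delta$. Here we
use Lemma~\ref{lem:saddle}(ii), which shows that $\chi_k(p)=1$ on the supports of the $G_j$
belonging to $\lambda_k$.
\end{proof}

The function $b$ may be negative near the points $X_j$. The uncertainty principle will compensate
for this. We use the Fefferman--Phong inequality in the following form (Bony \cite{Bo}; see also
Lerner and Morimoto \cite{LM}): there are absolute constants $N_1,C_1$ such that
\begin{equation}\label{eq:FP}
f\ge0\text{ on }\R^2\quad\Longrightarrow\quad
f^w(x,D_x)\ge-C_1\max_{4\le|\alpha|\le N_1}\|\pa^\alpha f\|_{L^\infty}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Fix $N>0$, and put $\tau=N\ell$ and $m=e^{-2\tau G}$. We use the Weyl calculus for the metric
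$\mathrm{d}X^2$. Recall that the remainder in $f_1\#f_2$ after the terms of order less than $k$ is
controlled by the derivatives of order at least $k$ of both factors. For $f\in\cS$ and
$\alpha\ne0$ we have $\pa_X^\alpha f=O(h^{2|\alpha|/5})$. By Lemma~\ref{lem:saddle}(iii),
\begin{equation}\label{eq:m}
\pa_X^\alpha(m-1)=O(\Lambda^{-1/2}\ell^{7-2|\alpha|}).
\end{equation}
In particular $\Op_h(m)=1+o(1)$ in norm.

We first show that
\begin{equation}\label{eq:lower}
\Op_h(mb)\ge-o(1).
\end{equation}
Write $X-X_j=(X',X'')$ and $\omega_j=(X'+iX'')\chi(\ell^{-2}|X-X_j|)$, where
$\chi\in C_0^\infty((-1,1))$ equals $1$ on $[0,\frac12]$. Then
$\pa_X^\alpha\omega_j=O(\ell^{2-2|\alpha|})$. Up to an error $O(\ell^{-4})$, the symbol
$\bar\omega_j\#\omega_j$ equals $|X-X_j|^2-1$ for $|X-X_j|\le\ell^2/2$, is $O(\ell^4)$ in the rest of
$D_j$, and vanishes outside $D_j$. Lemma~\ref{lem:weight}(ii) therefore gives
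\[
b'=mb-2\sum_j\bar\omega_j\#\omega_j\ge-o(1).
\]
Write $mb=mH_pG-\dot\varphi-(m-1)\dot\varphi$. Then Lemma~\ref{lem:saddle}(iii),
Lemma~\ref{lem:weight}(iii) and \eqref{eq:m} show that $\pa_X^\alpha b'=O(\ell^{-2})$ for
$|\alpha|\ge4$. Thus $\Op_h(b')\ge-o(1)$ by \eqref{eq:FP}. Since
$\Op_h(\bar\omega_j\#\omega_j)\ge0$, we obtain \eqref{eq:lower}.

Next, $e^{\pm\tau\varphi}$ are order functions in $X$, uniformly in $h$ and $t$. Indeed, the ratio
of the values at two points at distance $r$ is bounded if $r\le h^{-1/4}$, and is at most
$h^{-C}\le r^{4C}$ otherwise. So $B(t)=\Op_h(e^{\tau\varphi})$ is invertible for small $h$, and
\begin{gather*}
B^{-1}=\Op_h(e^{-\tau\varphi})(1+O(h^{1/5})),\\
\bigl(\pa_tB+ih^{-1}[P,B]\bigr)B^{-1}=\tau\Op_h(\dot\varphi)+O(h^{1/5}).
\end{gather*}
A Weyl commutator has no term of second order, so we also have
\[
ih^{-1}[P,\Op_h(m)]=\Op_h(H_pm)+O(h^{1/5}),\qquad H_pm=-2\tau mH_pG,
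\]
while $\tau\Op_h(m)\Op_h(\dot\varphi)=\tau\Op_h(m\dot\varphi)+O(h^{1/5})$. Hence
$f(t)=B(t)e^{-itP/h}v_0$ satisfies
\[
\frac{\mathrm{d}}{\mathrm{d}t}\langle\Op_h(m)f,f\rangle
=-2\tau\langle\Op_h(mb)f,f\rangle+O(h^{1/5})\|f\|^2\le o(\ell)\|f\|^2 .
\]
Gronwall's inequality gives $\|f(t)\|\le h^{-1}\|f(0)\|$ for $0\le t\le t_2$ and small $h$.

Finally let $\chi_0\in C_0^\infty((-2\delta,2\delta))$ equal $1$ on $[-\delta,\delta]$. Let $\chi_1$ be
smooth, equal to $0$ below $3K$ and to $1$ above $4K$. By Lemma~\ref{lem:weight}(i) and the
composition formula, taken to a high order,
\begin{gather*}
\|B(0)\chi_0(hD)\|\le C,\qquad \|\chi_1(W(hD))B(t)^{-1}\|\le Ch^{N},\\
\|\chi_0(hD)B(t)^{-1}\|\le Ch^{N\delta}\quad(t\ge t_1).
\end{gather*}
So the norms in \eqref{eq:leave} and \eqref{eq:confine} are $O(h^{N\delta-1})$, and $N$ is arbitrary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
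\section{Normal form on spheres of revolution}

We now construct the metrics $g_\e$ and conjugate $H$ to an operator on $\T^2$. Let $(r,\phi)$
be the colatitude and longitude on $S^2$, and let $p_\phi$ be the angular momentum. We write the
points of $T^*\T^2$ as $(s,\theta;q,m)$, and set $\Omega_c=\{|m|<cq\}$. Let $\tilde w$ be an even
smooth function which equals $w$ for $|I|\le\frac7{10}$ and vanishes for $|I|\ge\frac8{10}$. We put
\[
k(q,m)=q^2\bigl(1+\e\tilde w(m/q)\bigr).
\]

\begin{lem}\label{lem:metric}
For small $\e\ge0$ there are metrics of revolution $g=g_\e$, with $g_0$ round, and homogeneous
canonical transforms $\Phi_\e$ from $\Omega_{9/10}$ onto $\{|p_\phi|<\frac9{10}|\xi|_g\}$, both smooth
in $\e$, such that
\[
|\xi|_g^2\circ\Phi_\e=k,\qquad p_\phi\circ\Phi_\e=m .
\]
The curve $s\mapsto\Phi_0(s,\theta;1,I)$ is the unit speed great circle with angular momentum $I$
which crosses the equator southwards at longitude $\theta$.
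\end{lem}

\begin{proof}
Solving $\nu^2=k(q,m)$ for $q$ gives $q=\nu(1+\rho(m/\nu))$. Here $\rho(j)$ is even, smooth in
$(j,\e)$, supported in $\frac12\le|j|\le\frac8{10}$, and zero for $\e=0$. Put
\[
Q(\sigma)=1+\rho(j)-j\rho'(j),\qquad j=\sqrt{1-\sigma^2}.
\]
This function is smooth and even on $[-1,1]$, and equals $1$ near $0$ and $\pm1$. Abel's equation
\[
\frac1\pi\int_{-\sigma}^\sigma\frac{f(z)\,\mathrm{d}z}{\sqrt{\sigma^2-z^2}}=Q(\sigma)
\]
has the smooth even solution
$f(z)=\pa_z\bigl(z\int_0^{\pi/2}Q(z\sin\alpha)\sin\alpha\,\mathrm{d}\alpha\bigr)=1+O(\e)$. We have
\[
f(1)-1=-\int_0^1\frac{(Q(\sigma)-1)\,\sigma}{(1-\sigma^2)^{3/2}}\,\mathrm{d}\sigma
=\int_0^1\Bigl(\frac{\rho(j)}j\Bigr)'\mathrm{d}j=0 .
\]
Therefore
\[
g_\e=f(\cos r)^2\mathrm{d}r^2+\sin^2r\,\mathrm{d}\phi^2
=g_0+\frac{f(z)^2-1}{1-z^2}\,\mathrm{d}z^2,\qquad z=\cos r,
\]
is a smooth metric on $S^2$.

We regard $\nu=|\xi|_g$, $m=p_\phi$ and $q=\nu(1+\rho(m/\nu))$ as functions on $T^*S^2\setminus0$.
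For $0<|m|<\nu$ the radial action is
\[
J(\nu,m)=\frac1\pi\int_{\nu\sin r\ge|m|}f(\cos r)\sqrt{\nu^2-m^2/\sin^2r}\ \mathrm{d}r .
\]
Abel's equation says that $\pa_\nu J=\pa_\nu q$. Comparing the values at $\nu=|m|$, we get
$q=J+|m|$. The flows of the actions $J$ and $m$ commute and are $2\pi$-periodic. Hence the flow of
$q$ is $2\pi$-periodic, and by continuity this holds for $m=0$ too.

Let $\zeta(q,m)$ be the covector at $(r,\phi)=(\pi/2,0)$ with the given values of $q,m$ and with
positive $\mathrm{d}r$-component. These covectors form a Lagrangian section, so
\[
\Phi_\e(s,\theta;q,m)=\exp(sH_q)\exp(\theta H_m)\,\zeta(q,m)
\]
is homogeneous and canonical. It embeds the compact set $\{q=1,\ |m|\le\frac9{10}\}$ for $\e=0$,
and hence for small $\e$. It is onto because the level sets of $(q,m)$ are connected tori.
\end{proof}

Given a 1-form $A$, we define its average by
\begin{equation}\label{eq:avg}
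a^\e(\theta,I)=\frac1\pi\int_0^{2\pi}\langle A,\xi\rangle_g\circ\Phi_\e(s,\theta;1,I)\,\mathrm{d}s .
\end{equation}
Let $\mathcal J_N$ be the set of smooth homogeneous functions on $\Omega_{7/10}$ whose restrictions
to $q=1$ are $O(w^N)$ together with all their derivatives.

\begin{thm}\label{thm:nf}
Let $g=g_\e$ with $\e$ small. For each $N$ there is a Fourier integral operator $T$ of order $0$
from $\T^2$ to $S^2$, associated to $\Phi_\e$ and microlocally unitary on $\Omega_{2/3}$, such that,
microlocally on $\Omega_{2/3}$,
\[
HT=T\Op\Bigl(k+\sum_{j=1-N}^1(b_j+r_j)+r\Bigr).
\]
Here $b_j$ and $r_j$ are real and homogeneous of degree $j$, $b_j$ does not depend on $s$,
$r_j\in\mathcal J_N$, and $r$ has order $-N$. Moreover, for some $\mu\in\R^2$,
\[
b_1=q\,a^\e(\theta,m/q)+\mu\cdot\nabla k .
\]
\end{thm}

\begin{proof}
We identify functions with half-densities by the Riemannian volume. Then $H$ has principal symbol
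$|\xi|_g^2$ and subprincipal symbol $2\langle A,\xi\rangle_g$. The Maslov bundle of the graph of
$\Phi_\e$ is a flat unitary line bundle over a space which retracts to $\T^2$. So it has a unit
section of the form $e^{i(\mu_1s+\mu_2\theta)}$ times a locally constant section. We take for the
principal symbol of $T$ this section times the symplectic half-density, cut off outside a
neighborhood of $\overline{\Omega_{2/3}}$. After multiplication by a microlocal inverse square root
of $T^*T$, the operator $T$ is microlocally unitary. By Egorov's theorem $HT=T\Op(k+c)$
microlocally, with a real classical symbol $c$ of order one. The transport formula for the
principal symbol of $HT-T\Op(k+c)$ (\cite[Theorem~25.2.4]{Ho}) shows that the leading term of $c$ is
\[
c_1=2\langle A,\xi\rangle_g\circ\Phi_\e+\mu\cdot\nabla k .
\]

We remove the dependence on $s$ one degree at a time. Write $H_k=(\pa_qk)(\pa_s+\alpha\pa_\theta)$,
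where $\alpha=\pa_mk/\pa_qk$ is a smooth multiple of $w'(m/q)$. All derivatives of $w$ are
$O(w^{1/2})$, so $\alpha^{2N}\in\mathcal J_N$. Let $c_j$ be the term of degree $j$ of the current
symbol, let $b_j$ be its mean in $s$, and set
\[
\beta_j=-(\pa_qk)^{-1}\sum_{i=0}^{2N-1}(-\alpha\pa_\theta\pa_s^{-1})^i\,\pa_s^{-1}(c_j-b_j).
\]
Here $\pa_s^{-1}$ denotes the primitive with mean zero. Then $\beta_j$ is real of degree $j-1$, and
\[
c_j+H_k\beta_j=b_j+r_j,\qquad r_j=(\alpha\pa_\theta\pa_s^{-1})^{2N}(c_j-b_j)\in\mathcal J_N .
\]
Cut $\beta_j$ off as before, and replace $T$ by $T\exp(i\Op(\beta_j))$. This adds $H_k\beta_j$ to
the term of degree $j$ and leaves the terms of higher degree unchanged. We do this for
$j=1,0,\dots,1-N$. The formula for $b_1$ follows from \eqref{eq:avg}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}

Let $\iota(\theta,I)=(\theta+\pi,-I)$. By Lemma~\ref{lem:design} there is an admissible $a_0$,
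supported in $|I|<\frac23$, with $a_0\circ\iota=-a_0$. Let $\delta$ be given by
Theorem~\ref{thm:prop}. We fix $\chi_0\in C_0^\infty((-\frac9{10},\frac9{10}))$ equal to $1$ for
$|I|\le\frac23$, and choose the magnetic potential as follows.

\begin{lem}\label{lem:A}
There is a real analytic 1-form $A$ such that $a=\chi_0(I)a^\e$ satisfies
$\|a-a_0\|_{C^2}<\delta$ for all small $\e\ge0$.
\end{lem}

\begin{proof}
By continuity it suffices to treat $\e=0$. The oriented great circle labelled by $(\theta,I)$ has
unit normal
\[
\mathbf n=(-\sqrt{1-I^2}\sin\theta,\ \sqrt{1-I^2}\cos\theta,\ I),
\]
and $\iota$ corresponds to $\mathbf n\mapsto-\mathbf n$. Thus $a_0$ is a smooth odd function of
$\mathbf n\in S^2$. By Stokes' theorem, $a^0=\pi^{-1}\int_{x\cdot\mathbf n>0}\mathrm{d}A$.
Let $Y$ be a spherical harmonic of odd degree $j$, and take $A=-*\mathrm{d}Y/(j(j+1))$, so that
$\mathrm{d}A$ is $Y$ times the area form. The Funk--Hecke formula gives
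\[
a^0=2\Bigl(\int_0^1P_j(x)\,\mathrm{d}x\Bigr)Y(\mathbf n)=\frac{2P_{j-1}(0)}{j+1}\,Y(\mathbf n),
\]
where $P_j$ is the Legendre polynomial. The factor is nonzero. Finite sums of such harmonics are
$C^2$-dense in the smooth odd functions, and the lemma follows.
\end{proof}

Fix this $A$ and a small $\e>0$. Let $U=\{r<\delta/2\}$ and $\chi\in C_0^\infty(U)$. Over $U$ we
have $|p_\phi|\le|\xi|_g\sin r$, and hence
\begin{equation}\label{eq:U}
T^*U\setminus0\subset\Phi_\e(\Omega_{\delta/2}).
\end{equation}
Let $\Pi_n$ be the orthogonal projection of $L^2(\T^2)$ onto the span of the functions
$e^{i(ns+m\theta)}$ with $|m|\le\delta n$.

\begin{lem}\label{lem:mode}
Let $N$ and $T$ be as in Theorem~\ref{thm:nf}. Then, as $n\to\infty$,
\[
\|\chi e^{-itH}T\Pi_n\|=O(n^{2-N})\quad\text{uniformly for }t_1\le t\le t_2.
\]
\end{lem}

\begin{proof}
Put $h=1/n$ and $\lambda_n=n^2+2\mu_1n$. A symbol $c(\theta;q,m)$ which is independent of $s$ acts on
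$e^{ins}v(\theta)$ through $\Op_h(c(\theta;n,nI))$. For $|I|<\frac23$ we have
\begin{gather*}
\Bigl(k+\sum_jb_j\Bigr)(\theta;n,nI)=\lambda_n+h^{-1}(W+a+he_0),\\
e_0=\mu_1(2W-IW')+\mu_2W'+\sum_{j\le0}h^{-j}b_j(\theta;1,I).
\end{gather*}
Let $e$ be $e_0$ times a smooth function of $W$ which equals $1$ for $W\le6K$ and $0$ for $W\ge7K$.
Then $e\in\cS$, and $W+a+he_0=p+he$ on $\{W\le6K\}$. We let $P=\Op_h(p+he)$.

Let $e^{ins}v_0$ be a unit vector in the range of $\Pi_n$. Choose
$\chi_2\in C_0^\infty((-1,5K))$ equal to $1$ near $[0,4K]$, and set
\[
v(t)=\chi_2(W(hD))\,e^{-itP/h}v_0,\qquad f(t)=e^{-it\lambda_n}e^{ins}v(t).
\]
Then $v(0)=v_0$. Symbols in $\cS$ with disjoint supports compose to $O(h^\infty)$, so
\eqref{eq:confine} gives $(ih\pa_t-P)v=O(h^\infty)$. The frequencies $(n,m)$ of $f$ satisfy
$W(m/n)\le5K$, and they are at distance at least $n\ell^{-C}$ from those with $W\ge6K$.
Hence the truncation of the symbol has an effect $O(h^\infty)$, and
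\[
\Bigl(i\pa_t-\Op\Bigl(k+\sum_jb_j\Bigr)\Bigr)f=O(n^{-\infty})\quad\text{in }L^2(\T^2).
\]
Modulo order $-N$, the left symbol of $\Op(r_j)$ is a finite sum of derivatives of $r_j$. At each
of the $O(n)$ frequencies of $f$ we have $w(m/n)=O(1/n)$, so this symbol is $O(n^{1-N})$ there.
Thus $\Op(\sum r_j+r)f=O(n^{2-N})$. By Theorem~\ref{thm:nf} and Duhamel's formula,
\[
e^{-itH}Tf(0)=Tf(t)+O(n^{2-N}),\quad 0\le t\le t_2 .
\]
For $t\ge t_1$, \eqref{eq:leave} shows that, up to $O(n^{-\infty})$, $f(t)$ contains only
frequencies with $|m|>\delta n$. By \eqref{eq:U} we conclude that $\chi Tf(t)=O(n^{-\infty})$.
\end{proof}

By \eqref{eq:U} again, $\chi-\sum_{n\ge1}T\Pi_nT^*\chi$ is a smoothing operator. Also
$\|\Pi_nT^*\chi\psi\|\le Cn^{N-4}\|\psi\|_{H^{4-N}}$. Summing over $n$, we see from
Lemma~\ref{lem:mode} that $\chi e^{-itH}\chi$ is bounded from $H^{4-N}$ to $L^2$ for every $N$,
uniformly for $t\in[t_1,t_2]$. It is also uniformly bounded on every $H^\sigma$. By interpolation
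it is uniformly bounded from $H^{-\sigma}$ to $H^\sigma$ for every $\sigma$. So all derivatives of
$E$ in $(x,y)$ are locally bounded on $(t_1,t_2)\times U\times U$. The equation $\pa_tE=-iH_xE$
gives the same for derivatives involving $t$, and Theorem~\ref{thm:main} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities on general closed manifolds}

In this section $M,g,A,V$ are arbitrary, and we prove Theorems~\ref{thm:time} and~\ref{thm:pos}.
Adding a constant to $V$, we may assume $H\ge1$. Let $\Pi$ be the orthogonal projection of
$L^2(S^*M)$ onto the functions invariant under the geodesic flow. The next lemma is a weak
substitute for Egorov's theorem, valid at fixed $t$.

\begin{lem}\label{lem:markov}
There is a weakly continuous family $R_t$ of contractions on $L^2(S^*M)$ with the following
properties.
\begin{enumerate}
\item $R_t$ preserves positivity, $R_t1=R_t^*1=1$, and $R_t=\Pi R_t\Pi$.
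\item $\langle R_tf,f\rangle$ is the Fourier transform of a finite positive measure whose mass at
$0$ is at least $|\langle f,1\rangle|^2$.
\item If $A=0$, then $R_tf=f$ for every smooth invariant function $f$.
\item If $E\in L^1_{loc}(J\times U_1\times U_2)$ and $\chi_j\in C_0^\infty(U_j)$ are real, then
$\langle R_t\chi_1^2,\chi_2^2\rangle=0$ for $t\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\ne\psi\in C_0^\infty((1,4))$ be real, and put $\psi_h=\psi(h^2H)$ and
$N_h=\Tr\psi_h^2\asymp h^{-d}$. For bounded operators we write
\[
(B,C)_h=N_h^{-1}\Tr(\psi_hC^*B\psi_h),\qquad B(t)=e^{itH}Be^{-itH}.
\]
Let $B,C$ be classical pseudodifferential operators of order $0$ with principal symbols $b,c$. By
the semiclassical functional calculus \cite[Chapter~14]{Zw}, $(B,C)_h\to\langle b,c\rangle$ and
$\|[\psi_h,B]\|_{HS}=o(h^{-d/2})$. Moreover $\psi_h$ is $O(1)$ on $L^1$ and $O(h^{-d/2})$ from $L^1$
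to $L^2$.

With an orthonormal eigenbasis $He_j=\lambda_je_j$, we have
$(B(t),C)_h=\int e^{it\tau}\mathrm{d}\nu_h(\tau)$, where
\begin{equation}\label{eq:nu}
\nu_h=N_h^{-1}\sum_{j,k}\psi(h^2\lambda_j)^2\langle Be_j,e_k\rangle
\overline{\langle Ce_j,e_k\rangle}\ \delta_{\lambda_k-\lambda_j}.
\end{equation}
The total variation of $\nu_h$ is at most $\|b\|\|c\|+o(1)$. By a diagonal argument there is one
sequence $h\to0$ along which, for all $B$ and $C$, $\nu_h$ converges vaguely to a measure
$\nu^{b,c}$. This measure is sesquilinear in $(b,c)$ and has variation at most $\|b\|\|c\|$, so it
is defined for all $b,c\in L^2$. We define $R_t$ by
$\langle R_tb,c\rangle=\int e^{it\tau}\mathrm{d}\nu^{b,c}(\tau)$. Along our sequence,
$(B(t),C)_h\to\langle R_tb,c\rangle$ as distributions in $t$. Commuting $C^*$ with $\psi_h$ inside
the trace, we obtain in the same sense
\begin{equation}\label{eq:HS}
N_h^{-1}\|Be^{-itH}C^*\psi_h\|_{HS}^2\longrightarrow\langle R_t|b|^2,|c|^2\rangle .
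\end{equation}

Positivity follows from \eqref{eq:HS}. If $B=1$ or $C=1$, then $\nu_h$ is supported at $0$. This
gives $R_t1=R_t^*1=1$. It also gives (ii), since $\nu^{f,f}\ge0$ and
$\nu^{f,f}=|\langle f,1\rangle|^2\delta_0+\nu^{f_0,f_0}$ with $f_0=f-\langle f,1\rangle$.
If $B$ is replaced by $i[\sqrt H,B]$, each term of \eqref{eq:nu} is multiplied by a number of modulus
$|\sqrt{\lambda_k}-\sqrt{\lambda_j}|\le h|\lambda_k-\lambda_j|$, and the vague limit is zero. The
same applies to $C$. Thus $R_t$ and $R_t^*$ annihilate the derivatives of smooth functions along
the flow. These are dense in $\ker\Pi$, and (i) follows.

For (iii), take $B$ with principal symbol $f$ and subprincipal symbol zero. If $A=0$, the
subprincipal symbol of $H$ vanishes too, so $[H,B]$ has order $-1$. Hence $B(t)-B$ tends to $0$ in
the seminorm of $(\cdot,\cdot)_h$, locally uniformly in $t$, and $R_tf=f$.

For (iv), let $K=\chi_1e^{-itH}\chi_2$. For almost every $t\in J$ its kernel is integrable. Let
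$\tilde\psi\in C_0^\infty((0,\infty))$ equal $1$ on $\supp\psi$. Then $K\psi_h$ differs from
$K_h=\tilde\psi(h^2H)K\psi_h$ by $o(h^{-d/2})$ in Hilbert--Schmidt norm. The kernel of $K_h$ is
$O(h^{-d})$ in $L^\infty$, because $K$ is bounded on $L^2$. It tends to $0$ in $L^1(M\times M)$: this
is clear for smooth kernels, and follows for integrable ones by density. Hence
$\|K_h\|_{HS}^2=o(h^{-d})$. Now (iv) follows from \eqref{eq:HS} by dominated convergence.
\end{proof}

Suppose that $E\in L^1_{loc}(J\times U_1\times U_2)$, and take real $0\ne\chi_j\in C_0^\infty(U_j)$.
Let $\mathcal O_j\subset S^*M$ be the open set of covectors whose geodesics meet $\{\chi_j\ne0\}$.
Any two points of $M$ are joined by a geodesic, so $\mathcal O_1\cap\mathcal O_2\ne\emptyset$. The
function $\chi_j$ vanishes almost everywhere on the invariant set $\{\Pi\chi_j^2=0\}$, and
therefore $\Pi\chi_j^2>0$ almost everywhere on $\mathcal O_j$. By Lemma~\ref{lem:markov},
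\begin{equation}\label{eq:zero}
\langle R_t\Pi\chi_1^2,\Pi\chi_2^2\rangle=0,\quad t\in J.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $f=\min(\Pi\chi_1^2,\Pi\chi_2^2)$. Then $\langle f,1\rangle>0$. By \eqref{eq:zero} and
positivity, $\langle R_tf,f\rangle=0$ on $J$. By Lemma~\ref{lem:markov}(ii), this function is
continuous and is positive at $t=0$. Its mean between $0$ and $T$ has a positive limit as
$T\to\pm\infty$. So $0\notin\overline J$, and $J$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We show that \eqref{eq:zero} is impossible. In case (i), $\Pi\chi_2^2>0$ almost everywhere. Then
\eqref{eq:zero} forces $R_t\Pi\chi_1^2=0$, which contradicts $R_t^*1=1$.

In case (ii), choose a chart $\T^k\times O$ as in Definition~\ref{def:int} which meets
$\mathcal O_1\cap\mathcal O_2$. Among the nonempty open subsets $O'$ of the projection of this
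intersection to $O$, choose one for which
\[
\mathcal L=\{j\in\Z^k\mid j\cdot\omega=0\text{ on }O'\}
\]
has maximal rank. For $j\notin\mathcal L$ the set $\{j\cdot\omega=0\}$ is nowhere dense in $O'$. By
Baire's theorem there is $(x_0,I_0)\in\mathcal O_1\cap\mathcal O_2$ with $I_0\in O'$ such that
$j\cdot\omega(I_0)=0$ only for $j\in\mathcal L$. By Kronecker's theorem, every orbit in the torus
\[
\mathcal T=\{(x,I_0)\mid e^{ij\cdot(x-x_0)}=1\text{ for all }j\in\mathcal L\}
\]
is dense in $\mathcal T$. So $\mathcal T\subset\mathcal O_1\cap\mathcal O_2$. By compactness, the
averages of $\chi_1^2$ and $\chi_2^2$ along the flow over some finite time interval have a positive
lower bound near $\mathcal T$. The functions $I$ and $e^{ij\cdot x}$, $j\in\mathcal L$, are invariant
over $O'$. From them we can form a smooth invariant $f\ge0$, $f\not\equiv0$, which is supported near
$\mathcal T$ and lies below both averages. Applying $\Pi$ gives $f\le\Pi\chi_1^2$ and
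$f\le\Pi\chi_2^2$. Now \eqref{eq:zero} and Lemma~\ref{lem:markov}(iii) yield
$\|f\|^2=\langle R_tf,f\rangle=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The drift Hamiltonian}

We construct the function $a_0$ used in Section~4.

\begin{lem}\label{lem:design}
For any $0<t_1<t_2$ there is an admissible $a_0$, supported in $|I|<\frac23$, such that
$a_0\circ\iota=-a_0$.
\end{lem}

\begin{proof}
{\bf Step 1: } We start from a function whose graphs $\Gamma_\lambda$ have the right shape. With
$y=2I\in[-1,1]$ and $\theta\in[-\pi,\pi]$, let
\[
a_1=\cos\theta+\beta(\theta)y,\qquad \beta(\theta)=2\sin^4\theta-\tfrac1{50}.
\]
Then $a_1\circ\iota=-a_1$, and $a_1$ takes each value at most twice on $Z_0$. Where $\beta=0$ we
have $\sin^2\theta=\frac1{10}$ and $|\pa_\theta a_1|\ge\frac15|\sin\theta|$. So
$\mathrm{d}a_1\ne0$ on $Z$.

On the circle $y=1$, $a_1$ equals $f(\theta)=F(\cos\theta)$, where
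$F(x)=x+2(1-x^2)^2-\frac1{50}$. The cubic $F'(x)=1-8x(1-x^2)$ has exactly two zeros in $[-1,1]$.
They are simple, and lie in $(0,\frac12)$ and $(\frac12,\sqrt{0.9})$. Hence $f$ is a Morse
function, and \eqref{eq:morse} holds. There are $0<\theta_1<\theta_2<\pi$ such that $f$ decreases on
$[0,\theta_1]$, increases on $[\theta_1,\theta_2]$, and decreases on $[\theta_2,\pi]$. We have
$\beta(\theta_1)>0$. Writing $\lambda_1=f(0)$ and $\lambda_2=f(\theta_1)$, we get
\[
f(\pi)<-1<0<\cos\theta_1<\lambda_2<\lambda_1<1<f(\theta_2).
\]

Let $\lambda\in[-1,1]=a_1(Z_0)$ and $\alpha_0=\arccos\lambda$. The solutions of $f=\lambda$ in
$[0,\pi]$ are $\alpha_1\in[0,\theta_1]$ if $\lambda_2\le\lambda\le\lambda_1$,
$\alpha_2\in[\theta_1,\theta_2)$ if $\lambda\ge\lambda_2$, and $\alpha_3\in(\theta_2,\pi)$ in all
cases. Since $a_1$ is affine in $y$, its level set in $[0,\pi]\times[0,1]$ is a graph, or a vertical
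segment, over each component of $\{(\cos\theta-\lambda)(f-\lambda)\le0\}$. It is therefore as follows.
\begin{itemize}
\item If $\lambda<\lambda_2$, it is one arc from $(\alpha_0,0)$ to $(\alpha_3,1)$.
\item If $\lambda\ge\lambda_2$, it consists of an arc from $(\alpha_2,1)$ to $(\alpha_3,1)$ and an arc
in $\{\theta\le\theta_1\}$ starting at $(\alpha_0,0)$. The latter ends at $(\alpha_1,1)$ if
$\lambda\le\lambda_1$, and on $\{\theta=0\}$ otherwise.
\end{itemize}
The picture for $\theta\le0$ is the mirror image. We call the two arcs ending at $(\pm\alpha_3,1)$,
and their images under $\iota$, {\it long arcs}.

{\bf Step 2: } In the half $y\ge0$, add to the level set the part of $\{y=1\}$ where $f\le\lambda$,
and let $\Gamma_\lambda^+$ be the component which meets $Z_0$. Define $\Gamma_\lambda^-$ in the same
way with $f\ge\lambda$. Since $a_1$ is odd,
\[
\Gamma_\lambda^0=\Gamma_\lambda^+\cup\iota(\Gamma_{-\lambda}^-).
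\]
Put $\lambda^+=\lambda_1$ and $\lambda^-=\lambda_2$. From Step~1 we read off the following.
\begin{itemize}
\item If $\lambda<\lambda^\pm$, then $\Gamma_\lambda^\pm$ is a path from $Z_0$ to $Z_0$ containing two
long arcs. It is closed when $\lambda=-1$.
\item If $\lambda>\lambda^\pm$, then $\Gamma_\lambda^\pm$ is a path from $Z_0$ to $Z_0$ in
$\{|\theta|\le\theta_1\}$. It is a point when $\lambda=1$.
\item If $\lambda=\lambda^\pm$, then $\Gamma_\lambda^\pm$ is a path from $Z_0$ to $Z_0$ in
$\{|\theta|\le\theta_1\}$ with loops attached. There is one loop at $(0,1)$ for the sign $+$, and one
at each of $(\theta_1,1)$ and $(-\theta_1,1)$ for the sign $-$. Every loop contains a long arc.
\end{itemize}
We call the paths in $\{|\theta|\le\theta_1\}$, and their images under $\iota$, {\it short paths}. They
are oriented paths in $\Gamma_\lambda^0$. Since $\lambda_1,\lambda_2>0$, at least one of
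$\lambda<\lambda_1$ and $-\lambda<\lambda_2$ holds. So every cycle of $\Gamma_\lambda^0$ contains a long
arc. If a segment is removed from each long arc, only trees remain, and two points of $Z_0$ in the
same tree are joined by a short path.

{\bf Step 3: } It remains to adjust the durations. Since $\mathrm{d}a_1\ne0$ on the compact set $Z$,
the short paths have durations less than some $T_0$. For small $\epsilon>0$, every long arc in
$y\ge0$ crosses the strip $\{|\theta|\ge\theta_2,\ 1-2\epsilon\le y\le1-\epsilon\}$. Choose a smooth
$\chi\ge0$ which equals $1$ on this strip and is supported in $\{|\theta|>\theta_1,\ 0<y<1\}$. Put
\[
\rho=1+R(\chi+\chi\circ\iota),\qquad \omega=\mathrm{d}I\wedge\mathrm{d}\theta .
\]
The Hamilton field of $a_1$ for the area form $\rho\omega$ is $\rho^{-1}H_{a_1}$. For this field the
short paths keep their durations. Each long arc contains a compact segment, away from
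$Z_0\cup\pa Z$, of duration at least $cR$, with $c>0$ independent of $\lambda$. We fix $R$ with
$cR/T_0>t_2/t_1$.

We return to the standard area form by Moser's argument \cite{Mo}. Let $\bar\rho$ be the mean of
$\rho$. The form $(\rho-\bar\rho)\omega$ has integral zero over each half of $Z$. So it equals
$\mathrm{d}\sigma$ for a 1-form $\sigma$ whose pullback to $Z_0\cup\pa Z$ vanishes. As
$\iota^*\omega=-\omega$, we may assume $\iota^*\sigma=-\sigma$. Define vector fields $Y_t$ by
$i_{Y_t}((1-t)\bar\rho+t\rho)\omega=-\sigma$. They are $\iota$-invariant and tangent to
$Z_0\cup\pa Z$. Their time-one map $\Psi$ therefore commutes with $\iota$ and preserves these three
circles, and $\Psi^*(\rho\omega)=\bar\rho\,\omega$.

For any $c'>0$, the map $\Psi$ carries the oriented graphs of $c'a_1\circ\Psi$ onto those of $a_1$.
Their durations for $\omega$ are those computed above, divided by $c'\bar\rho$. With
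$c'=T_0/(\bar\rho\,t_1)$, the short paths last less than $t_1$ and the chosen segments last more than
$t_2$. Finally we extend $c'a_1\circ\Psi$ to a smooth odd function $a_0$ supported in $|I|<\frac23$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
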